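\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bM}{\mathbb M}
\newcommand{\Ho}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{An elementary proof of the Bonnet-Myers theorem for sub-Riemannian manifolds of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudoin and Garofalo proved that a positive lower bound on their sub-Riemannian Ricci tensor implies compactness, with explicit bounds on the Carnot-Carath\'eodory diameter and on the Hausdorff dimension. We give a short proof which does not use the heat equation. The diameter is estimated by a scalar Riccati inequality along Riemannian geodesics, combined with the minimization of a sum of two distance functions. The Bochner formulas which we need are proved in full. No hypothesis is added, and both bounds are improved.
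\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bM$ be a connected manifold carrying a bracket generating subbundle $\Ho\subset T\bM$ of dimension $d$, with an inner product on its fibers. The Carnot-Carath\'eodory distance $d_0(x,y)$ is the infimum of the lengths of the curves from $x$ to $y$ which are tangent to $\Ho$. If motion in a complement of $\Ho$ is also allowed, at a cost $1/\ve$ per unit length, one obtains Riemannian distances $d_\ve\le d_0$. It is natural to try to bound $d_0$ by applying Myers' argument to $d_\ve$. The obstacle is that the Ricci curvature of these metrics has no uniform lower bound as $\ve\to0$.

\

Baudoin and Garofalo \cite{BG1} took another road. On a class of manifolds of rank two, that is, on which $\Ho$ and its first brackets span $T\bM$, they introduced a Ricci type tensor $\mathcal R$ and a torsion form $\mathcal T$. They studied the bounds
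\begin{equation}\label{bounds}
\mathcal R(f)\ge\rho_1\Gamma(f)+\rho_2\Gamma^Z(f),\qquad \mathcal T(f)\le\kappa\,\Gamma(f),\qquad f\in C^\infty(\bM),
\end{equation}
where $\Gamma(f)$ and $\Gamma^Z(f)$ are the squared lengths of the horizontal and vertical gradients. Their theory culminates in a Bonnet-Myers theorem \cite[Theorem 12.1]{BG1}: if $(\bM,d_0)$ is complete and \eqref{bounds} holds with $\rho_1,\rho_2,\kappa>0$, then $\bM$ is compact, its Hausdorff dimension is less than $d(1+\frac{3\kappa}{2\rho_2})$, and
\begin{equation}\label{BGbound}
\diam(\bM,d_0)\le2\sqrt3\,\pi\sqrt{\frac{\kappa+\rho_2}{\rho_1\rho_2}\Big(1+\frac{3\kappa}{2\rho_2}\Big)d}.
\end{equation}

\

Two methods have been brought to bear on this result. The first is the original one. It passes from Bochner formulas to a curvature-dimension inequality, then to Li-Yau estimates for the hypoelliptic heat semigroup, to the large time behavior of the heat kernel, and to an entropy-energy inequality. A theorem of Bakry \cite{Bakry} finally gives the diameter. The extensions in \cite{BG2}, \cite{BKW} rest on the same argument.

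The second method works with geodesics. Baudoin, Grong, Kuwada and Thalmaier \cite[Section 2]{BGKT} used it, on totally geodesic foliations of Yang-Mills type, to prove compactness and to bound the diameter of $d_\ve$ for $\ve^2>\kappa/\rho_1$. More general foliations are treated in \cite{B}, \cite{BY}. These proofs are short, but they bound a Riemannian diameter and do not give \eqref{BGbound}. As far as we know, geodesic bounds for $d_0$ itself have required special structures, such as contact or H-type ones, or different curvature hypotheses; see \cite{Rumin}, \cite{ABR}, \cite{Lee}, \cite[Section 3]{BGKT}, \cite{BGRV}.

\

The aim of this note is to show that the second method yields the whole theorem after one more step. Under completeness and \eqref{bounds}, with $\rho_2>0$ and $\kappa\ge0$, we prove:
\begin{enumerate}
\item \textbf{Distance comparison:} If $\rho_1\ge0$, then for every $\ve>0$
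\[
d_0\le\lambda(d_\ve+c\,\ve),\qquad\text{where}\quad \lambda=\sqrt{2\Big(1+\frac\kappa{\rho_2}\Big)},\quad c=\pi\sqrt{\frac{2d}{\rho_2}};
\]
\item \textbf{Myers type theorem:} If $\rho_1>0$, then $\bM$ is compact, its Hausdorff dimension is at most $d(1+\frac\kappa{2\rho_2})$, and
\[
\diam(\bM,d_0)\le(2+\sqrt2)\,\pi\Big(1+\frac\kappa{\rho_2}\Big)\sqrt{\frac d{\rho_1}}.
\]
\end{enumerate}
Since $(2+\sqrt2)^2=6+4\sqrt2<12$, the last bound is smaller than \eqref{BGbound} for all values of the parameters.

The additional step is to minimize $d_0(x,z)+\lambda d_\ve(y,z)$ over $z$. Horizontal motion is cheaper in the first term than in the second. At a minimum, therefore, the Riemannian geodesic from $y$ to $z$ is mostly vertical. Along such a geodesic the positive term $\rho_2$ dominates the negative term $\kappa$, and Myers' argument bounds its length by $c\,\ve$. These errors can be summed as $\ve$ decreases geometrically to $0$.

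\

We close with some comments on sources and scope. What we believe to be new is the argument just described, which is carried out in section \ref{SS:comparison}. A comparison of $d_0$ with $d_\ve$, for any real $\rho_1$ and without explicit constants, was obtained from heat kernel bounds by Baudoin, Bonnefont, Garofalo and Munive \cite{BBGM}. The statements in sections \ref{S:tensor} and \ref{S:bochner} are due to Baudoin and Garofalo. We reprove them, using Ricci identities for the Bochner formula in the manner of Hladky \cite{Hladky} and of \cite{BY}. Proposition \ref{P:riccati} is essentially contained in \cite[Section 2]{BGKT}, and is also reproved. Besides basic Riemannian geometry, we rely only on the theorems of Chow-Rashevsky, Hopf-Rinow and Mitchell, recalled in section \ref{SS:distances}.

The heat kernel estimates of \cite{BG1} and their other applications are neither used nor reproved. Nor do we treat the axiomatic setting of \cite{BG2}, in which $\Gamma+\Gamma^Z$ may be degenerate.

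\section{The framework}

\subsection{Preliminaries}

Repeated indices are summed, with $1\le i,j,k,l\le d$ and $1\le a\le q$. The connected manifold $\bM$ carries a smooth frame $X_1,\dots,X_d,Z_1,\dots,Z_q$ such that
\begin{equation}\label{brackets}
[X_i,X_j]=\omega_{ij}^kX_k+\gamma_{ij}^aZ_a,\qquad [X_i,Z_a]=\delta_{ia}^kX_k,\qquad \delta_{ia}^k=-\delta_{ka}^i,
\end{equation}
and the fields $X_i$, $[X_j,X_k]$ span $T\bM$. The horizontal bundle $\Ho$ is spanned by the $X_i$, and $g$ is the inner product on $\Ho$ which makes them orthonormal. The sub-Laplacian is
\[
L=X_iX_i-\omega_{ik}^kX_i.
\]
As in \cite{BG1}, we assume that $L^*=L$ and $Z_a^*=-Z_a$ with respect to a smooth positive measure $\mu$. We set
\[
\Gamma(f,\varphi)=X_if\,X_i\varphi,\qquad \Gamma^Z(f,\varphi)=Z_af\,Z_a\varphi,
\]
write $\Gamma(f)=\Gamma(f,f)$ and $\Gamma^Z(f)=\Gamma^Z(f,f)$, and define
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad \Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
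\]
The skew-symmetry of $\delta$ says that the Lie derivative of $X_i\otimes X_i$ along $Z_a$ vanishes, that is,
\begin{equation}\label{killing}
Z_a\Gamma(f,\varphi)=\Gamma(Z_af,\varphi)+\Gamma(f,Z_a\varphi).
\end{equation}
In particular,
\begin{equation}\label{commute}
\Gamma^Z(f,\Gamma(f))=2Z_af\,\Gamma(f,Z_af)=\Gamma(f,\Gamma^Z(f)).
\end{equation}

\subsection{The connection}

The canonical connection of \cite{BG1} is given by
\[
\nabla_{X_i}X_j=\tfrac12(\omega_{ij}^k+\omega_{ki}^j-\omega_{jk}^i)X_k,\qquad \nabla_{Z_a}X_i=-\delta_{ia}^kX_k,\qquad \nabla Z_a=0.
\]
One reads from these formulas that $\Ho$ and $g$ are parallel, that $L=X_iX_i-\nabla_{X_i}X_i$, and that the torsion satisfies
\begin{equation}\label{torsion}
T(X_i,X_j)=-\gamma_{ij}^aZ_a,\qquad T(X_i,Z_a)=0.
\end{equation}
We put $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ and, for horizontal $U$ and $V$, $\Ric(U,V)=g(R(X_i,U)V,X_i)$.

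\subsection{Distances and completeness}\label{SS:distances}

For $\ve>0$, let $g_\ve$ be the Riemannian metric for which the fields $X_i$, $\ve Z_a$ are orthonormal, and let $d_\ve$ be its distance. Clearly
\begin{equation}\label{scaling}
d_\ve\le d_{\theta\ve}\le\theta^{-1}d_\ve,\qquad 0<\theta\le1.
\end{equation}
We use three classical facts about the Carnot-Carath\'eodory distance $d_0$ of $(\Ho,g)$.
\begin{itemize}
\item It is finite and induces the manifold topology (Chow-Rashevsky, see \cite[Chapter 2]{Montgomery}).
\item If it is complete, then closed $d_0$-bounded sets are compact (Hopf-Rinow for locally compact length spaces, see \cite[Section 2.5]{BBI}).
\item Since $\Ho$ has constant dimension $d$ and $\Ho+[\Ho,\Ho]=T\bM$ has dimension $d+q$, the Hausdorff dimension of $(\bM,d_0)$ is $d+2q$ (Mitchell \cite[Theorem 2]{Mitchell}).
\end{itemize}

In \cite{BG1} the completeness of $d_0$ is treated as equivalent to Riemannian completeness. We prove the implication that we need. A reader who assumes Riemannian completeness from the start can skip the lemma.

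\begin{lemma}\label{L:complete}
If $d_0$ is complete, then so is every $g_\ve$.
\end{lemma}

\begin{proof}
Fix $o\in\bM$ and $b_0>0$ such that the closed $d_\ve$-ball $B$ with center $o$ and radius $b_0$ is compact. The sets $B_\ell=\{d_0(\cdot,B)\le\ell\}$ are then compact. It suffices to show that a unit speed geodesic $\sigma:[0,b)\to\bM$ with $b\le b_0$ stays in one of them.

Write $\sigma'(t)=U(t)+w_a(t)Z_a$ with $U(t)$ horizontal. Let $\phi_{s,t}$, $0\le s\le t<b$, be the flow from time $s$ to time $t$ of the field $w_a(t)Z_a$. By \eqref{killing} it preserves $\Ho$ and $g$ wherever it is defined. Its trajectories have $g_\ve$-speed at most $1$, so those issued from $o$ stay in $B$. Consequently, a horizontal path of length $\ell$ issued from $o$ stays in $B_\ell$ for as long as the flow is defined on all of it. None of its points can then escape, and $\phi_{s,t}$ is defined on the whole of $\bM$.

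The curve $s\mapsto\phi_{s,t}(\sigma(s))$ joins $\phi_{0,t}(\sigma(0))$ to $\sigma(t)$. Its velocity $(\phi_{s,t})_*U(s)$ is horizontal, of length at most $1$. Hence $\sigma(t)\in B_{\ell+b}$, where $\ell$ is the length of a horizontal path from $o$ to $\sigma(0)$.
\end{proof}

A related splitting of geodesics into a horizontal and a vertical motion is studied in \cite{GG}.

\section{The curvature tensor}\label{S:tensor}

The two forms in \eqref{bounds} are
\begin{align}
\mathcal R(f)&=\Ric(X_j,X_k)\,X_jf\,X_kf-\big((\nabla_{X_i}T)(X_i,X_j)f\big)X_jf+\frac14\sum_{i,j}\big(T(X_i,X_j)f\big)^2,\label{R}\\
\mathcal T(f)&=\sum_{i,a}\big(\gamma_{ij}^aX_jf\big)^2.\label{T}
\end{align}

\begin{remark}
In \cite{BG1} the vertical fields are labelled $Z_{mn}=-Z_{nm}$, and sums run over all pairs $(m,n)$. For $a=(m,n)$ with $m<n$, put $Z_a=\sqrt2Z_{mn}$ and $\gamma_{ij}^a=(\gamma_{ij}^{mn}-\gamma_{ij}^{nm})/\sqrt2$. This leaves $\Gamma^Z$, $\nabla$ and $\mathcal R$ unchanged. It leaves $\mathcal T$ unchanged if $\gamma_{ij}^{mn}$ is skew in $m,n$, and can only decrease it otherwise. The hypotheses of \cite{BG1} thus imply ours.
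\end{remark}

The tensor $\mathcal R$ is presented in \cite{BG1} both as \eqref{R} and through the structure functions. We shall only use \eqref{R}. The sole purpose of the next proposition is to confirm that the two descriptions agree.

\begin{proposition}
With $v_k=X_kf$, one has
\begin{align*}
\mathcal R(f)={}&\Big\{\gamma_{kj}^a\delta_{ja}^l+X_l\omega_{kj}^j-X_j\omega_{lj}^k+\omega_{ji}^i\omega_{kj}^l
+\tfrac14\omega_{ij}^k\omega_{ij}^l-\tfrac14(\omega_{ki}^j+\omega_{kj}^i)(\omega_{li}^j+\omega_{lj}^i)\Big\}v_kv_l\\
&+\Big\{-X_j\gamma_{kj}^a+\omega_{ji}^i\gamma_{kj}^a+\tfrac12\omega_{ij}^k\gamma_{ij}^a\Big\}v_kZ_af+\frac14\sum_{i,j}(\gamma_{ij}^aZ_af)^2.
\end{align*}
\end{proposition}

\begin{proof}
Freeze the $v_k$ at a point. Let $V=v_kX_k$, and let $AX=\nabla_XV$ for $X\in\Ho$. Then
\[
g(AX_i,X_j)=-\tfrac12v_k(\omega_{ki}^j+\omega_{kj}^i)-\tfrac12v_k\omega_{ij}^k,
\]
where the first term is symmetric and the second is skew. Also,
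\[
\tr A=-v_k\omega_{kj}^j,\qquad \nabla_VV=-v_kv_l\omega_{kj}^lX_j,\qquad T(X_i,V)=v_k\gamma_{ki}^aZ_a.
\]
For $Y=y_jX_j$ put $\dv Y=g(\nabla_{X_i}Y,X_i)=X_jy_j-\omega_{ji}^iy_j$. Since $[X,V]=AX-\nabla_VX-T(X,V)$, the trace of $X\mapsto R(X,V)V$ is
\[
\Ric(V,V)=g(\nabla_{T(X_i,V)}V,X_i)-V(\tr A)+\dv(\nabla_VV)-\tr(A^2).
\]
These terms give, in order, those in the first pair of braces. The terms in the second pair come, again in order, from
\[
-(\nabla_{X_i}T)(X_i,V)=-\nabla_{X_i}\big(T(X_i,V)\big)+T(\nabla_{X_i}X_i,V)+T(X_i,AX_i).
\]
The last term is given by \eqref{torsion}.
\end{proof}

\section{Bochner formulas and the curvature-dimension inequality}\label{S:bochner}

\subsection{The two Bochner formulas}

We write $f_i=X_if$, $f_{ij}=(\nabla_{X_i}df)(X_j)$ and $f_{ijk}=(\nabla_{X_i}\nabla df)(X_j,X_k)$. The symmetrized Hessian $S_{ij}=\frac12(f_{ij}+f_{ji})$ has trace $Lf$.

\begin{theorem}[Bochner formulas]\label{T:bochner}
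For every smooth function $f$,
\[
\Gamma_2(f)=S_{ij}S_{ij}+\mathcal R(f)+2\gamma_{ij}^a(X_iZ_af)f_j,\qquad \Gamma_2^Z(f)=\sum_{i,a}(X_iZ_af)^2.
\]
\end{theorem}

\begin{proof}
Horizontal traces commute with $\nabla$, because $\Ho$ and $g$ are parallel. Hence
\begin{equation}\label{start}
\Gamma_2(f)=f_{ij}f_{ij}+f_j(f_{iij}-f_{jii}).
\end{equation}
For any connection one has the Ricci identities
\[
f_{ij}-f_{ji}=-T(X_i,X_j)f,\qquad f_{ijk}-f_{jik}=-(R(X_i,X_j)X_k)f-\nabla df\big(T(X_i,X_j),X_k\big).
\]
Moreover, \eqref{torsion} and $\nabla Z_a=0$ give $\nabla df(Z_a,X_i)=\nabla df(X_i,Z_a)=X_iZ_af$. The first identity, its covariant derivative, and the second identity with $k=i$ therefore yield, respectively,
\begin{align*}
f_{ij}f_{ij}&=S_{ij}S_{ij}+\frac14\sum_{i,j}\big(T(X_i,X_j)f\big)^2,\\
f_{iij}-f_{iji}&=-(\nabla_{X_i}T)(X_i,X_j)f+\gamma_{ij}^aX_iZ_af,\\
f_{iji}-f_{jii}&=\Ric(X_j,X_k)f_k+\gamma_{ij}^aX_iZ_af.
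\end{align*}
In the last line we used that $R(X_i,X_j)$ is a skew endomorphism of $\Ho$. Inserting the three lines in \eqref{start} proves the first formula.

Next, integrate \eqref{killing} with $\varphi\in C_0^\infty(\bM)$. As $L^*=L$ and $Z_a^*=-Z_a$, we get
\[
0=-\int\varphi\,LZ_af\,d\mu-\int Z_a\varphi\,Lf\,d\mu=\int\varphi\,(Z_aLf-LZ_af)\,d\mu.
\]
Thus $L$ commutes with $Z_a$. The second formula follows by applying $\frac12L(u^2)-uLu=\Gamma(u)$ to $u=Z_af$ and summing over $a$.
\end{proof}

\subsection{The curvature-dimension inequality}

\begin{proposition}
If \eqref{bounds} holds, then for every $\ve>0$ and every smooth function $f$ on an open subset of $\bM$,
\begin{equation}\label{CD}
\Gamma_2(f)+\ve^2\Gamma_2^Z(f)\ge\frac1d(Lf)^2+\Big(\rho_1-\frac\kappa{\ve^2}\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
\end{equation}
\end{proposition}

\begin{proof}
The statement is local, so we may suppose $f\in C^\infty(\bM)$. In Theorem \ref{T:bochner} use
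\[
S_{ij}S_{ij}\ge\frac1d(Lf)^2,\qquad 2\gamma_{ij}^a(X_iZ_af)f_j\ge-\ve^2\Gamma_2^Z(f)-\ve^{-2}\mathcal T(f),
\]
and then apply \eqref{bounds}.
\end{proof}

\section{The sub-Riemannian Bonnet-Myers theorem}

In this section $(\bM,d_0)$ is complete, and \eqref{bounds} holds with $\rho_1\ge0$, $\rho_2>0$ and $\kappa\ge0$. By Lemma \ref{L:complete}, closed $d_\ve$-balls are compact and any two points are joined by a minimizing $g_\ve$-geodesic.

\begin{theorem}\label{T:BM}
If $\rho_1>0$, then $(\bM,d_0)$ is compact, and
\[
\diam(\bM,d_0)\le(2+\sqrt2)\,\pi\Big(1+\frac\kappa{\rho_2}\Big)\sqrt{\frac d{\rho_1}},\qquad \dim_{\mathrm{Haus}}(\bM,d_0)\le d\Big(1+\frac\kappa{2\rho_2}\Big).
\]
\end{theorem}

The proof is divided into four steps.

\subsection{Length of Riemannian geodesics}

\begin{proposition}\label{P:riccati}
Let $\sigma:[0,\ell]\to\bM$, $\ell>0$, be a minimizing $g_\ve$-geodesic with unit speed. The squared length $h$ of the horizontal part of $\sigma'$ is constant, and
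\[
K\ell^2\le\pi^2d,\qquad\text{where}\quad K=\rho_1h+\frac{\rho_2-(\rho_2+\kappa)h}{\ve^2}.
\]
\end{proposition}

\begin{proof}
The arc $\sigma((0,\ell))$ does not meet the cut locus of $\sigma(0)$. Near this arc the function $r=d_\ve(\sigma(0),\cdot)$ is therefore smooth, and
\begin{equation}\label{eikonal}
\Gamma(r)+\ve^2\Gamma^Z(r)=1.
\end{equation}
Its $g_\ve$-gradient is the vector field $N=\Gamma(r,\cdot)+\ve^2\Gamma^Z(r,\cdot)$, which equals $\sigma'$ along the arc. Thus $h=\Gamma(r)\circ\sigma$. This is constant, since by \eqref{commute} and \eqref{eikonal}
\[
N\Gamma(r)=\Gamma\big(r,\Gamma(r)+\ve^2\Gamma^Z(r)\big)=0.
\]
Equation \eqref{eikonal} also gives $\Gamma_2(r)+\ve^2\Gamma_2^Z(r)=-N(Lr)$ and $\Gamma^Z(r)\circ\sigma=(1-h)/\ve^2$. For $u=(Lr)\circ\sigma$, the inequality \eqref{CD} then reads
\[
-u'\ge\frac{u^2}d+K\qquad\text{on }(0,\ell).
\]
There is nothing to prove if $K\le0$. If $K>0$, the function $\arctan(u/\sqrt{Kd})$ has derivative at most $-\sqrt{K/d}$ and takes values in an interval of length $\pi$. Hence $\ell\sqrt{K/d}\le\pi$.
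\end{proof}

\subsection{Distance comparison}\label{SS:comparison}

Recall that $\lambda=\sqrt{2(1+\kappa/\rho_2)}$ and $c=\pi\sqrt{2d/\rho_2}$. Fix $x,y\in\bM$, and for $\ve>0$ set
\[
F(\ve)=\min_{z\in\bM}\big\{d_0(x,z)+\lambda\,d_\ve(y,z)\big\}.
\]
This is the value at $y$ of the classical Pasch-Hausdorff envelope of $d_0(x,\cdot)$, see \cite[Chapter 9]{RW}. The function in braces is continuous and has compact sublevel sets, so the minimum is attained at some point $z_\ve$.

\begin{lemma}\label{L:key}
One has $d_\ve(y,z_\ve)\le c\,\ve$.
\end{lemma}

\begin{proof}
Write $z=z_\ve$ and suppose that $\ell=d_\ve(y,z)>0$. Let $\sigma$ be a minimizing unit speed $g_\ve$-geodesic from $y$ to $z$, and let $h$ and $K$ be as in Proposition \ref{P:riccati}.

Since $z$ may lie in the cut locus of $y$, we use Calabi's device \cite{Calabi}. Choose a point $w\ne z$ on $\sigma$ so close to $z$ that $r=d_\ve(w,\cdot)$ is smooth near $z$. The gradient of $r$ at $z$ is $\sigma'(\ell)$, so $\Gamma(r)(z)=h$. We have $d_\ve(y,\cdot)\le d_\ve(y,w)+r$, with equality at $z$. Hence $z$ also minimizes $d_0(x,\cdot)+\lambda r$.

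Let $\eta$ be the integral curve issued from $z$ of the field $-(X_ir)(z)\,X_i$. It is horizontal with speed $\sqrt h$. Thus, as $s\to0^+$,
\[
d_0(x,\eta(s))\le d_0(x,z)+s\sqrt h,\qquad r(\eta(s))=r(z)-sh+o(s).
\]
Minimality forces $\lambda h\le\sqrt h$, that is,
\[
h\le\frac1{\lambda^2}=\frac{\rho_2}{2(\rho_2+\kappa)}.
\]
As $\rho_1\ge0$, it follows that $K\ge\rho_2/(2\ve^2)$. Proposition \ref{P:riccati} now gives $\ell\le c\,\ve$.
\end{proof}

\begin{proposition}[Distance comparison]\label{P:comparison}
For all $x,y\in\bM$ and $\ve>0$,
\[
d_0(x,y)\le\lambda\big(d_\ve(x,y)+c\,\ve\big).
\]
\end{proposition}

\begin{proof}
For $\ve\le1$, Lemma \ref{L:key} and \eqref{scaling} give $d_1(y,z_\ve)\le c\,\ve$. So $z_\ve\to y$ as $\ve\to0$. Since $d_0(x,z_\ve)\le F(\ve)\le d_0(x,y)$ and $d_0$ is continuous,
\[
\lim_{\ve\to0}F(\ve)=d_0(x,y).
\]
Now let $\ve>0$ and $0<\theta<1$. Using $z_\ve$ as a competitor for $F(\theta\ve)$, we obtain from \eqref{scaling} and Lemma \ref{L:key}
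\[
F(\theta\ve)-F(\ve)\le\lambda(\theta^{-1}-1)\,d_\ve(y,z_\ve)\le\frac{\lambda c}\theta\,(\ve-\theta\ve).
\]
Apply this to $\ve,\theta\ve,\theta^2\ve,\dots$ and add. Both sides telescope, and we find $d_0(x,y)-F(\ve)\le\lambda c\,\ve/\theta$. The competitor $z=x$ shows that $F(\ve)\le\lambda d_\ve(x,y)$. Letting $\theta\to1$ ends the proof.
\end{proof}

\begin{remark}
For $x\ne y$, the choice $\ve=\min\{1,\sqrt{d_1(x,y)}\}$ and \eqref{scaling} give $d_0\le\lambda(1+c)\max\{d_1,\sqrt{d_1}\}$. For $\rho_1\ge0$, and in the present framework, this is the distance comparison theorem of \cite{BBGM} with an explicit constant.
\end{remark}

\subsection{Diameter bound}

Assume that $\rho_1>0$ and take $\ve^2=(\rho_2+\kappa)/\rho_1$. In Proposition \ref{P:riccati} we then have $K=\rho_2/\ve^2$, whatever the value of $h$. Therefore
\[
d_\ve(x,y)\le\pi\ve\sqrt{d/\rho_2},\qquad x,y\in\bM.
\]
Since $g_\ve$ is complete, $\bM$ is compact. By Proposition \ref{P:comparison},
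\[
d_0(x,y)\le\lambda(1+\sqrt2)\,\pi\ve\sqrt{\frac d{\rho_2}}=(2+\sqrt2)\,\pi\Big(1+\frac\kappa{\rho_2}\Big)\sqrt{\frac d{\rho_1}}.
\]

\subsection{Dimension bound}

Fix a point of $\bM$. We test \eqref{bounds} on functions whose differential at that point belongs to the coframe dual to $X_1,\dots,X_d,Z_1,\dots,Z_q$. By \eqref{R} and \eqref{T}, the covectors dual to $Z_a$ and to $X_j$ give, respectively,
\[
\sum_{i,j}(\gamma_{ij}^a)^2\ge4\rho_2\quad\text{for each }a,\qquad\quad \sum_{i,a}(\gamma_{ij}^a)^2\le\kappa\quad\text{for each }j.
\]
Summing the first inequality over $a$ and the second over $j$, we get $4\rho_2q\le\kappa d$. By Mitchell's theorem,
\[
\dim_{\mathrm{Haus}}(\bM,d_0)=d+2q\le d\Big(1+\frac\kappa{2\rho_2}\Big).
\]
Theorem \ref{T:BM} is proved, and with it \cite[Theorem 12.1]{BG1}.\hfill$\Box$

\end{document}
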